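\documentclass[a4paper,leqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thmIntr}{Theorem}
\renewcommand{\thethmIntr}{\Alph{thmIntr}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{setup}[thm]{Set-up}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\cO}{\mathcal O}
\newcommand{\PP}{\mathbb P}
\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\rk}{rk}

\title{On the geometric genus of a covering family: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Lam, Moretti and Passeri bounded from below the geometric genus of subvarieties which cover a smooth variety with a top form, in terms of the number of parameters on which they depend. We give a short proof, valid in every characteristic. One induction, in which a section vanishing at a point is discarded, replaces both their volume decomposition and Hopf's lemma. We also treat the special members of the family, and recover the application to curves on hypersurfaces.
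\end{abstract}

\maketitle

\section{Introduction}

This note gives a short proof of the main theorem of Lam, Moretti and Passeri \cite{LMP}, which says that subvarieties of small geometric genus cannot move much in a variety with a top form. A typical consequence concerns the set $M^{bir}_{g,Y}\subset\mathcal M_g$ of curves that admit a map to a given variety $Y$ which is birational onto its image. This set is a countable union of subvarieties, and its dimension is the largest of their dimensions.

\begin{thmIntr}[\cite{LMP}]\label{A}
Let $Y\subset\PP^{n+1}_{\mathbb C}$ be a very general hypersurface of degree $d$, where either $n\ge4$ and $d\ge 2n-1$, or $n\in\{2,3\}$ and $d\ge 2n+1$. If $M^{bir}_{g,Y}$ is not empty, its dimension is at most $g-(d-2n)$.
\end{thmIntr}

Behind this, besides the work of Ein \cite{Ein} and Voisin \cite{Voi}, is the following result \cite[Theorem B]{LMP}, which is our subject. Varieties are integral, over an algebraically closed field $k$ of any characteristic, and points are closed points. By a \emph{relative desingularization} of a family $\mathcal Z\to B$ we mean a variety $\mathcal H$, proper and birational over $\mathcal Z$, whose general fiber $H_b$ over $B$ is smooth.

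\begin{thmIntr}\label{B}
Let $Y$ be a smooth variety with $h^0(\omega_Y)\ge1$. Let $B\subset\Hilb_Y$ be an integral subscheme whose points correspond to subvarieties $Z_b\subset Y$ of codimension $r$ and geometric genus $g$, with arbitrary singularities. Let $\mathcal H$ be a relative desingularization of the universal family, and assume that $\pi:\mathcal H\to Y$ is generically smooth. Then
\begin{equation}\label{bound}
g\ \ge\ h^0(\omega_Y|_{Z_b})+\dim B-r
\end{equation}
for every $b\in B$ such that $H_b$ is a desingularization of $Z_b$, and in particular for general $b$.
\end{thmIntr}

The quantifier on $b$ needs a comment. In \cite{LMP} the inequality is stated for any $b$ and proved for general $b$. Theorem \ref{B} covers every member that $\mathcal H$ actually resolves. For the other members, \eqref{bound} still holds when they are curves, and it holds in every dimension if one counts only the sections which come from $Y$ (Proposition \ref{special}). With no restriction at all it is false, even for $Y$ projective over $\mathbb C$ (Example \ref{counter}).

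\subsection{Motivations and earlier work}
Genus bounds for subvarieties of hypersurfaces go back to Clemens \cite{Cle}, Ein \cite{Ein} and Voisin \cite{Voi}. For a one-parameter covering family of divisors, Ein and Lazarsfeld \cite[Theorem 1.1]{EL} showed that $g$ is at least the rank of the restriction of $H^0(\omega_Y)$ to a general member. Theorem \ref{B} allows any codimension and gains one unit for each additional parameter. More recently, Chen, Lazarsfeld and Moretti \cite{CLM} obtained related bounds for curves through many general points.

The difficulty in Theorem \ref{B} is to produce many independent sections of the determinant of a vector bundle from sections of the bundle. The required inequality, Lemma \ref{det} below, is due over $\mathbb C$ to Mendes Lopes, Pardini and Pirola \cite[Proposition 4.5]{MPP}. They argue by induction on the rank. This requires a section $s$ such that $s\wedge s'\ne0$ for all $s'$ not proportional to $s$, which they find by a perturbation lemma for linear maps and a determinantal argument. In \cite{LMP} the space of sections is instead filtered by generic rank, the filtration is split, and the determinant is shown to kill no decomposable tensor in the product of the pieces. The count is then made by the multilinear Hopf lemma, that is, by the dimension theorem for linear sections of a Segre variety. For related questions on subvarieties of Grassmannians, see \cite{Cil}.

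\medskip
\noindent\textbf{Proofs.} We keep the bundle fixed and argue by induction on the number of sections. A section which vanishes at a point $x$ is not needed to generate the bundle there. It can be discarded in such a way that the remaining sections fail to generate at a second point $y$, and so at least one determinant is lost. This step is the effect on sections of the classical elementary transformation at $y$, and it uses only the rank--nullity theorem. We have not found this proof of the inequality in the literature.

Applied to the normal bundle, and then to a sum of two line bundles, the lemma gives Theorem \ref{B}. No filtration, decomposition or form of Hopf's lemma is assumed. The geometric input, namely contracting top forms of $Y$ with the normal fields given by $T_bB$, is that of \cite{LMP}, and we include its proof. The whole argument consists of Lemma \ref{det} and Theorem \ref{main}. Section \ref{discussion} deals with the members that $\mathcal H$ does not resolve, and Section \ref{hyp} deduces Theorem \ref{A}.

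\section{Geometric genus of the members of a covering family}

\subsection{Preliminaries}
Let $E$ be a vector bundle of rank $e$ on a variety $X$, not necessarily proper. For a subspace $V\subset H^0(E)$, let $D(V)\subset H^0(\det E)$ be the span of the sections $v_1\wedge\dots\wedge v_e$ with $v_i\in V$.

\begin{lem}\label{det}
If $V$ is finite dimensional and generates $E$ at some point, then
\[
\dim D(V)\ \ge\ \dim V-e+1 .
\]
\end{lem}

\begin{proof}
We use induction on $\dim V$. Shrinking $X$ changes neither dimension, so we may assume that $V$ generates $E$ everywhere. Then $D(V)$ has no base points. In particular it is non-zero, which settles the case $\dim V=e$.

If $\dim V>e$, fix $x\in X$ and a non-zero $v\in V$ with $v(x)=0$. Choose a point $y$ with $v(y)\neq0$ and a hyperplane $\Lambda$ of the fiber $E(y)$ not containing $v(y)$. Put
\[
V'=\{s\in V\mid s(y)\in \Lambda\},\qquad\text{so that}\qquad V=V'\oplus kv .
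\]
Since $v(x)=0$, the space $V'$ still generates $E$ at $x$, and $\dim D(V')\ge\dim V-e$ by induction. But $y$ is a base point of $D(V')$, so $D(V')\subsetneq D(V)$.
\end{proof}

\subsection{Proof of the bound}

\begin{setup}
Keep the hypotheses of Theorem \ref{B}, and let $\mathcal Z\subset B\times Y$ be the universal family. Call $b\in B$ \emph{resolved} if $H_b$ is a smooth variety mapping birationally onto $Z_b$. The general point is resolved. For resolved $b$, define line bundles on $H_b$ by
\[
L_b=\pi^*\omega_Y|_{H_b},\qquad M_b=\omega_{H_b}\otimes L_b^{-1}.
\]
\end{setup}

Pull-back embeds $H^0(\omega_Y|_{Z_b})$ in $H^0(L_b)$, so the next statement implies Theorem \ref{B}.

\begin{thm}\label{main}
For every resolved $b$ we have $g\ge h^0(L_b)+\dim B-r$.
\end{thm}

\begin{proof}
It is enough to show that
\begin{equation}\label{two}
h^0(L_b)\ge1\qquad\text{and}\qquad h^0(M_b)\ge\dim B-r+1 .
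\end{equation}
Indeed, $\dim B\ge r$ because $\pi$ is dominant, so both bundles then have a non-zero section. Lemma \ref{det} applies to the space of all sections of $L_b\oplus M_b$, whose determinant is $\omega_{H_b}$, and gives
\[
g\ \ge\ h^0(L_b)+h^0(M_b)-1\ \ge\ h^0(L_b)+\dim B-r .
\]

\emph{General $b$.} A non-zero top form of $Y$ does not vanish identically on $Z_b$, so $h^0(L_b)\ge1$. Write $X=H_b$, and let $N$ be the cokernel of $d\pi:T_X\to\pi^*T_Y|_X$. As $b$ is general, $B$ is smooth at $b$ and $\mathcal H\to B$ is smooth along $X$. Thus the normal bundle of $X$ in $\mathcal H$ is $T_bB\otimes\cO_X$, and $d\pi$ induces a map
\[
\kappa:T_bB\longrightarrow H^0(X,N).
\]
Let $U\subset X$ be a non-empty open set along which $\mathcal H\to\mathcal Z$ is an isomorphism and $\pi$ is smooth. Then $U$ is a smooth open subset of $Z_b$, with normal bundle $N|_U$ in $Y$. Since $d\pi$ is surjective along $U$, this bundle is generated by $\kappa(T_bB)$. Moreover $v\mapsto\kappa(v)|_U$ is injective. Indeed, by the usual description of the tangent space to the Hilbert scheme \cite[\S3.2]{Ser}, it is up to sign the composition
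\[
T_bB\ \subset\ T_b\Hilb_Y=\Hom(\mathcal I_{Z_b},\cO_{Z_b})\longrightarrow H^0(U,N),
\]
and restriction to $U$ is injective because $Z_b$ is integral. By Lemma \ref{det}, the sections $\kappa(v_1)\wedge\dots\wedge\kappa(v_r)$ span a space of dimension at least $\dim B-r+1$ on $U$.

Now consider the adjunction map
\[
\textstyle\bigwedge^rN\longrightarrow \mathcal Hom(\det T_X,\ \pi^*\det T_Y|_X)=M_b,\qquad
n_1\wedge\dots\wedge n_r\longmapsto \tilde n_1\wedge\dots\wedge\tilde n_r\wedge d\pi(-),
\]
where the $\tilde n_i$ are local lifts to $\pi^*T_Y|_X$. It is well defined on all of $X$, since $\bigwedge^{\dim X+1}T_X=0$, and it is an isomorphism on $U$. So the sections above give at least $\dim B-r+1$ independent global sections of $M_b$. This proves \eqref{two}.

\emph{Any resolved $b$.} This follows by semicontinuity. Take a smooth connected curve $\Delta\to B$ whose image contains $b$ and a general point, and let $\mathcal X\subset\mathcal H\times_B\Delta$ be the closure of the generic fiber. It is flat and proper over $\Delta$. Its fiber at a point above $b$ is a closed subscheme of full dimension of the variety $H_b$, hence equals $H_b$. So $\mathcal X\to\Delta$ is smooth near this fiber, and \eqref{two} specializes by upper semicontinuity of $h^0$ for $\pi^*\omega_Y$ and $\omega_{\mathcal X/\Delta}\otimes\pi^*\omega_Y^{-1}$.
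\end{proof}

The argument for general $b$ involves only first order data, so it also gives an infinitesimal statement.

\begin{cor}
Let $\nu:X\to Y$ be a morphism from a smooth proper variety to a scheme of finite type. Assume that $\nu^*\Omega_Y$ is locally free, that $L=\det\nu^*\Omega_Y$ has a non-zero section, and that $T_X\to(\nu^*\Omega_Y)^\vee$ is injective, with cokernel $N$ of rank $r$. If a subspace $V\subset H^0(N)$ generates $N$ generically and contains no non-zero torsion section, then
\[
h^0(\omega_X)\ge h^0(L)+\dim V-r.
\]
\end{cor}

\begin{proof}
Apply Lemma \ref{det} to $V$ on an open set where $N$ is locally free. The adjunction map gives $h^0(\omega_X\otimes L^{-1})\ge\dim V-r+1\ge1$. Then apply the lemma to $L\oplus(\omega_X\otimes L^{-1})$.
\end{proof}

\subsection{Examples and discussion}\label{discussion}
Nothing below is needed for Theorem \ref{B}. As observed in \cite{LMP}, the bound is attained on K3 surfaces: smooth hyperplane sections of genus $g$ depend on $g$ parameters. We turn to the points of $B$ which are not resolved.

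\begin{prop}\label{special}
Under the hypotheses of Theorem \ref{B}, let $b\in B$ be arbitrary.
\begin{enumerate}
\item We have $g\ge\rk\big(H^0(\omega_Y)\to H^0(\omega_Y|_{Z_b})\big)+\dim B-r$.
\item If the members of the family are curves, then \eqref{bound} holds.
\end{enumerate}
\end{prop}

\begin{proof}
(1) Let $S\subset H^0(\omega_Y)$ map isomorphically onto the image of the restriction. As $\mathcal Z\to B$ is flat with reduced fibers, the pairs $(b',[s])$ with $s|_{Z_{b'}}\ne0$ form an open subset of $B\times\PP(S)$. Its complement has closed image in $B$, and this image misses $b$. Hence $S$ injects into $H^0(\omega_Y|_{Z_{b'}})$ for general $b'$, where Theorem \ref{B} applies.

(2) In the last paragraph of the proof of Theorem \ref{main}, take for $\mathcal X$ the normalization of the surface $\mathcal Z\times_B\Delta$. This surface is already smooth at the general point of $Z_b$. So the fiber of $\mathcal X$ at a point above $b$, which has no embedded points, is an integral curve birational to $Z_b$. It has geometric genus $g$ by hypothesis and arithmetic genus $g$ by flatness. It is therefore smooth, and the proof goes through with this fiber in place of $H_b$.
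\end{proof}

For surfaces, \eqref{bound} can fail at a point which is not resolved.

\begin{ex}\label{counter}
Let $k=\mathbb C$, and let $\mathcal V$ be the extension of $\cO(1)$ by $\cO(-1)$ on $\PP^1\times\mathbb A^1$ whose class is the coordinate $t$ of $\mathbb A^1$. It is trivial over $t\ne0$, and $\mathcal V_0=\cO(1)\oplus\cO(-1)$. On $P=\PP(\mathcal V)$, let $G$ be the class of the tautological quotient and $F$ the pull-back of a point of $\PP^1$, so that $K_P=-2G-2F$. For $t\neq0$ we have $P_t=\PP^1\times\PP^1$. The fiber $P_0$ is the Hirzebruch surface $\mathbb F_2$, on which $G=\Sigma+F$ with $\Sigma$ the negative section.

Put $\mathcal L=\cO_P(4G+2F)$. On $P_0$ we have $|G|=\Sigma+|F|$, and $|G+F|$ is base point free. The sections of both systems extend to $P$, because $H^1(\mathcal V_0)=H^1(\mathcal V_0(1))=0$. Since $8G+4F=4G+4(G+F)$, Bertini's theorem gives $\varphi\in H^0(\mathcal L^2)$ which cuts on $P_0$ a divisor $4\Sigma+R$ with $R\in|4\Sigma+12F|$ smooth. Let $\mathcal E$ be the pull-back to $P$ of $\Sym^8\mathcal V\otimes H^0(\cO_{\PP^1}(4))$. It has rank $45$ and trivial determinant, and the evaluation $\epsilon:\mathcal E\to\mathcal L^2$ is surjective. Hence
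\[
Y=\{(z,u)\mid z^2=\varphi+\epsilon(u)\}\ \subset\ \mathrm{Tot}(\mathcal L\oplus\mathcal E)
\]
is a smooth variety. By adjunction $\omega_Y$ is the pull-back of $\omega_P\otimes\mathcal L=\cO_P(2G)$, so $h^0(\omega_Y)\ge1$.

Over $t\ne0$ the bundle $\mathcal E$ is trivial, and $(t,u)$ defines a flat projective map to $(\mathbb A^1\setminus0)\times\mathbb A^{45}$. Its general fiber is a smooth double cover of $\PP^1\times\PP^1$ branched in bidegree $(8,4)$, which has geometric genus $3$. The surface $Z_0=\{t=0,\ u=0\}$ is the flat limit of the fibers over $(t,0)$. It is integral and birational to the double cover of $\mathbb F_2$ branched along $R$, so its geometric genus is also
\[
h^0(K_{\mathbb F_2}+2\Sigma+6F)=h^0(2F)=3 .
\]
In the closure of the family of fibers in $\Hilb_Y$, let $B$ be the set of integral surfaces of geometric genus $3$. It is open: integrality is an open condition, and in a flat projective family of complex varieties the geometric genus is constructible and does not increase under specialization \cite{Tak}. So $B$ satisfies the hypotheses of Theorem \ref{B}, with $g=3$ and $\dim B=r=46$, and it contains $[Z_0]$. However,
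\[
h^0(\omega_Y|_{Z_0})\ \ge\ h^0(\mathbb F_2,2G)=h^0(\Sym^2\mathcal V_0)=4>g .
\]

The example can be made projective. For $m\gg0$ the map $(t,t^mu)$ is a morphism $Y\to\mathbb A^{46}$ sending $Z_0$ to the origin. Extend it to a morphism $\psi:\overline Y\to\PP^{46}$ on a smooth projective compactification. The sheaf $\psi_*\omega_{\overline Y}$ has rank $3$, so $\omega_{\overline Y}\otimes\psi^*\cO(l)$ has a non-zero section for $l\gg0$. Let $Q\to\PP^{46}$ be the double cover branched along a general hypersurface of degree $2l$. Then $\overline Y\times_{\PP^{46}}Q$ is a smooth projective variety with a top form. As $Q$ is \'etale over the origin, $Z_0$ lifts to a flat limit of general fibers over $Q$, and all the numbers above are unchanged.
\end{ex}

\section{An application to curves on very general hypersurfaces}\label{hyp}

Here $k=\mathbb C$. For completeness we deduce Theorem \ref{A}, along the lines of \cite{LMP}. We use the following results. For (1) see \cite{Ein,Voi} and the proof of \cite[Proposition 3.8]{BDELU}; part (2) is the main theorem of \cite{Voi}.

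\begin{thm}[Ein, Voisin]\label{EV}
Let $Y\subset\PP^{n+1}$ be a very general hypersurface of degree $d$, and let $T'$ be a desingularization of a subvariety $T\subset Y$ of dimension $t\ge1$. Put $a=d+t-2n-2$.
\begin{enumerate}
\item If $a\ge0$, then $\omega_{T'}(-a)$ has a non-zero section.
\item If $a\ge-1$ and $t\le n-2$, then $\omega_{T'}$ has a non-zero section.
\end{enumerate}
\end{thm}

\begin{proof}[Proof of Theorem \ref{A}]
The integral curves of geometric genus $g$ in $Y$ are parametrized by countably many locally closed subvarieties $B\subset\Hilb_Y$. We can choose these so that the normalizations form a smooth family over each of them. Their images in $\mathcal M_g$ cover $M^{bir}_{g,Y}$, so it suffices to bound $\dim B$.

Let $T$ be the closure of the union of the curves of $B$, and take $T'$, $t$, $a$ as in Theorem \ref{EV}. The strict transforms of the general members form a family of dimension $\dim B$, which covers $T'$ by curves $C$ of codimension $t-1$. In characteristic zero, relative desingularizations exist and dominant maps are generically smooth. So Theorem \ref{B} applies to this family as soon as $T'$ has a top form.

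If $a\ge0$, Theorem \ref{EV}(1) provides a top form and gives $h^0(\omega_{T'}|_C)\ge h^0(\cO_C(a))\ge a+1$ for general $C$. Hence
\[
g\ \ge\ (a+1)+\dim B-(t-1)=\dim B+d-2n .
\]
If $a<0$, there are two cases. Either $t=1$ and $d\le2n$, and then $\dim B=0\le g-(d-2n)$. Or $t=2$ and $d=2n-1$, so that $n\ge4$. Then Theorem \ref{EV}(2) provides a top form, and Theorem \ref{B} gives $\dim B\le g$, which is enough.
\end{proof}

\end{document}
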